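\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\sA}{\mathsf A}
\newcommand{\sE}{\mathsf E}
\newcommand{\sF}{\mathsf F}
\newcommand{\sG}{\mathsf G}
\newcommand{\sI}{\mathsf I}
\newcommand{\sJ}{\mathsf J}
\newcommand{\sK}{\mathsf K}
\newcommand{\sM}{\mathsf M}
\newcommand{\sR}{\mathsf R}
\newcommand{\sS}{\mathsf S}
\newcommand{\sr}{\mathsf r}
\newcommand{\aFS}{\alpha_{\rm FS}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\title[Weighted entropy powers, from fast diffusion to porous media]{Weighted R\'enyi entropy powers, level sets and the Felli-Schneider threshold, from fast diffusion to porous media}
\author{Claude}
\date{Autonomous unpublished manuscript}

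\begin{document}

\begin{abstract}
We study the nonlinear diffusion equation with Caffarelli-Kohn-Nirenberg weights for every exponent $m\ge1-1/n$, where $n$ is the effective dimension. This range includes fast diffusion, the heat flow and porous media. In dimension $d\ge3$ we prove that the scale invariant Fisher information is nonincreasing along all solutions if and only if the weights satisfy the Felli-Schneider condition. In that case the R\'enyi entropy power is concave and there is an explicit integral remainder term. No regularity at the origin and no pointwise bound on the data are assumed. In dimension $d=2$ the same result holds if $m\le4/3$, and we give a partial result if $m>4/3$.

Dolbeault, Esteban and Loss treated the case $m<1$, assuming smoothness at the origin. Their sphere by sphere estimate is false for large $m$. We replace it by an inequality for closed hypersurfaces of a cylinder, which is applied to the level sets of the Kelvin transform of the pressure.
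\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the weighted nonlinear diffusion equation
\begin{equation}\label{flow}
v_t=|x|^\gamma\,\nabla\cdot\big(|x|^{-\beta}\,\nabla v^m\big)\,,\quad t>0\,,\quad x\in\R^d\,,
\end{equation}
with parameters
\begin{equation}\label{param}
d\ge2\,,\quad\gamma<d\,,\quad\gamma-2<\beta<\frac{d-2}d\,\gamma\,.
\end{equation}
In terms of
\[
\alpha:=1+\frac{\beta-\gamma}2\quad\mbox{and}\quad n:=\frac{d-\gamma}\alpha\,,
\]
the conditions on $\beta$ and $\gamma$ mean that $\alpha>0$ and $n>d$. The exponent $m$ is any real number such that $m\ge m_1:=1-1/n$. In particular $n>2$ and $m>1/2$.

Let $dV:=|x|^{-\gamma}\,dx$. The \emph{pressure} of a function $v\ge0$ is $P:=\frac m{m-1}\,v^{m-1}$ if $m\neq1$ and $P:=\log v$ if $m=1$, so that $v\,\nabla P=\nabla v^m$. We set
\[
\sE[v]:=\int v^m\,dV\,,\qquad\sI[v]:=\int v\,|\nabla P|^2\,|x|^{-\beta}\,dx\,,\qquad\mu:=2+n\,(m-1)\,.
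\]
Integrals which involve $P$ are taken on $\{v>0\}$. The \emph{entropy} $\sS$ and the \emph{entropy power} $\sF$ are
\begin{equation}\label{SF}
\begin{aligned}
&\sS:=\frac\sE{1-m}\,,&&\sF:=\sE^{\frac\mu{n\,(1-m)}}&&\mbox{if }m\neq1\,,\\
&\sS:=-\int v\log v\,dV\,,\quad&&\sF:=\exp\Big(\frac{2\,\sS}{n\,\sE}\Big)\quad&&\mbox{if }m=1\,.
\end{aligned}
\end{equation}
Along~\eqref{flow} one has, at least formally, $\sS'=\sI$ and $\sF'=\frac\mu n\,\sG$, where
\[
\sG:=\frac{\sF\,\sI}\sE
\]
is the \emph{scale invariant Fisher information}. It is unchanged by mass preserving dilations.

The \emph{Barenblatt profiles} $\mathcal B$ are the functions with pressure $C-|x|^{2\alpha}/(2\,\alpha^2)$, where $C$ is a constant and the positive part is taken if $m>1$. There is exactly one such profile for each mass $M=\int\mathcal B\,dV>0$. We denote by $\sG_\star$ the value of $\sG$ at the profile which has the same mass as the function under consideration.

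With $w:=v^{m-1/2}$ and $p:=1/(2\,m-1)$, we have $\sI[v]=(p+1)^2\int|\nabla w|^2\,|x|^{-\beta}\,dx$. If $m<1$, the inequality $\sG\ge\sG_\star$ is a Caffarelli-Kohn-Nirenberg inequality~\cite{CKN} for $w$, written with the best constant among radial functions. It is a weighted logarithmic Sobolev inequality if $m=1$, and an interpolation inequality with $p<1$ if $m>1$.

\subsection{Entropy powers and the symmetry range}

Without weights, $\sF$ is a concave function of time. This is due to M.~Costa~\cite{Costa} if $m=1$ and to G.~Savar\'e and G.~Toscani~\cite{ST} for nonlinear diffusions, with no upper bound on $m$. S.~Li and X.-D.~Li~\cite{LL} extended the result to complete weighted manifolds which satisfy the curvature-dimension condition $\mathrm{CD}(0,n)$ of~\cite{BE}. For~\eqref{flow}, this pointwise condition holds only if $\alpha^2\le\frac{d-2}{n-2}$: see~\cite{DGZ,FLZ} and~\eqref{K} below.

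The natural range is larger. It is given by the condition of V.~Felli and M.~Schneider~\cite{FS},
\begin{equation}\label{FS}
\alpha\le\aFS:=\sqrt{\frac{d-1}{n-1}}\,,
\end{equation}
which means that either $\gamma\ge0$, or $\gamma<0$ and $\beta\le d-2-\sqrt{(d-\gamma)^2-4\,(d-1)}$. For $m<1$, the inequality $\sG\ge\sG_\star$ holds if and only if~\eqref{FS} holds, by~\cite{FS,DEL1,DELM,BDMN}. The proofs of symmetry in~\cite{DEL1,DELM} are elliptic. S.~Fan, G.-D.~Li and J.~Zhang~\cite{FLZ} have recently proved the corresponding isoperimetric inequality under~\eqref{FS} for $d\ge3$; the case $d=2$, due to I.~McGillivray, is discussed in their paper. Sharp interpolation inequalities then follow by rearrangement, but this argument does not give the monotonicity of $\sG$ along the flow.

The closest earlier work is~\cite{DEL2}, by J.~Dolbeault, M.J.~Esteban and M.~Loss. Their main result, \cite[Theorem~2]{DEL2}, bounds $\sG[v(t)]-\sG_\star$ from below by a time integral of the angular derivatives of the pressure. It assumes that $m<1$, that the initial datum lies between two Barenblatt profiles, and that the solution is smooth at $x=0$, in the sense that no boundary term appears there. The lack of an unconditional estimate of this type is pointed out in~\cite{BDNS}. E.~Bou Dagher and J.~Dolbeault~\cite{BD} consider a related flow on the sphere in the critical case, with a proof which is rigorous if $n$ is an integer. For $m=1$, a parabolic approach to the weighted logarithmic Sobolev inequality is due to J.~Dolbeault and A.~Zuniga~\cite{DZ}. For $m>1$ we are not aware of any monotonicity result beyond the range of $\mathrm{CD}(0,n)$.

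\subsection{Main results}

A function $v\ge0$ is \emph{admissible} if $0<\int v\,dV<\infty$, $v^{m-1/2}\in\mathrm H^1_{\rm loc}(\R^d\setminus\{0\})$, and $\sE[v]$ and $\sI[v]$ are finite. If $m=1$, we also require that $v\log v\in\mathrm L^1(dV)$. Solutions of~\eqref{flow} are the usual $\mathrm L^1(dV)$ solutions, whose definition is recalled in Section~\ref{Sec:Solutions}.

Let $\omega=x/|x|$ and let $\nabla_\omega$ be the gradient on the unit sphere. We define
\[
\sA[v]:=\int v^m\,|\nabla_\omega P|^2\,|x|^{\gamma-2\beta-4}\,dx\,,\qquad\sR:=\frac{\sF\,\sA}\sE\,,
\]
and
\begin{equation}\label{C}
\mathcal C:=\begin{cases}
2\,(n-2)\,\big(\aFS^2-\alpha^2\big)&\mbox{if }m\le4/3\,,\\[2pt]
2\,(d-2)\,\big(1-\alpha^2/\aFS^2\big)&\mbox{if }m>4/3\mbox{ and }d\ge3\,,\\[2pt]
2\,(n-2)\,\big(\tfrac49\,\aFS^2-\alpha^2\big)&\mbox{if }m>4/3\mbox{ and }d=2\,.
\end{cases}
\end{equation}

\begin{theorem}\label{Thm:Main}
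Assume~\eqref{param}, $m\ge m_1$ and $\alpha\le\aFS$. If $d=2$ and $m>4/3$, assume moreover that $\alpha\le\frac23\,\aFS$. Let $v$ be the solution of~\eqref{flow} with an admissible initial datum. Then $v(t)$ is admissible for all $t\ge0$, the function $t\mapsto\sF[v(t)]$ is concave, and
\begin{equation}\label{Mono}
\sG[v(t_1)]\ge\sG[v(t_2)]+\mathcal C\int_{t_1}^{t_2}\sR[v(t)]\,dt\quad\mbox{if}\quad0\le t_1\le t_2\,.
\end{equation}
Moreover
\begin{equation}\label{Remainder}
\sG[v(t_1)]\ge\sG_\star+\mathcal C\int_{t_1}^\infty\sR[v(t)]\,dt\quad\forall\,t_1\ge0\,.
\end{equation}
\end{theorem}

The assumptions on $\alpha$ amount to $\mathcal C\ge0$. Condition~\eqref{FS} cannot be relaxed.

\begin{theorem}\label{Thm:Converse}
Assume~\eqref{param}, $m\ge m_1$ and $\alpha>\aFS$. Then there is a bounded, compactly supported, admissible initial datum such that $\sG[v(t)]>\sG[v(0)]$ for some $t>0$.
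\end{theorem}

Thus, \emph{if $d\ge3$ and $m\ge m_1$, then $\sG$ is nonincreasing along all solutions if and only if $\alpha\le\aFS$}. The same is true if $d=2$ and $m_1\le m\le4/3$. The only case that we leave open is $d=2$, $m>4/3$ and $\frac23\,\aFS<\alpha\le\aFS$.

For $m<1$, inequality~\eqref{Remainder} is the estimate of~\cite[Theorem~2]{DEL2} without the smoothness assumption and without the pointwise bounds, up to the following point. For the data considered there, the factor $\sF/\sE$ is comparable with $\mathsf h^{2\mu-2}$, where $\mathsf h(t)=(1+\frac{2\,m}{1-m}\,\mu\,t)^{1/\mu}$, while the factor printed in~\cite{DEL2} is $\mathsf h^{3\mu-2}$. The extra power $\mathsf h^\mu$ is the Jacobian of the self-similar change of time and appears to be a slip. No exponent larger than $2\,\mu-2$ can be valid for all admissible data, as one sees by replacing a non-radial solution by $\lambda^{d-\gamma}\,v(\lambda^{\alpha\mu}\,t,\lambda\,x)$ and letting $\lambda\to0$.

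\subsection{Outline of the paper}

The proof has three parts.
\begin{enumerate}
\item In Section~\ref{Sec:Curvature} we prove an integrated curvature inequality. The method of~\cite{DEL1,DELM,DEL2} is to integrate on each centered sphere. We show that it works up to $m=4/3$ and that it breaks down for large $m$. The main new step is to integrate on the level sets of $P/|x|^{2\alpha}$ instead.
\item In Section~\ref{Sec:Flow} we justify the parabolic computation for solutions which are bounded away from zero, and then pass to the limit. This avoids estimates on the tails of the derivatives and on the free boundary.
\item In Section~\ref{Sec:Opt} we identify the large time limit and prove Theorem~\ref{Thm:Converse}.
\end{enumerate}
Some of the tools of the first part are classical in other contexts: the Newton tensor of a hypersurface~\cite{Reilly}, and the combination of the Bochner and coarea formulas, as in~\cite{Stern}. Divergence identities with gradient dependent multipliers are also used in~\cite{FLZ}, for radial graphs which are critical for the weighted perimeter. Our hypersurfaces solve no equation and need not be graphs.

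\section{An integrated curvature inequality}\label{Sec:Curvature}

\subsection{The weighted cone}

Let $X:=\R^d\setminus\{0\}$, $k:=d-1$, $N:=n-1$ and $s:=|x|^\alpha/\alpha$. Let $\Sigma$ be the round $k$-dimensional sphere of radius $\alpha$. Its Ricci curvature and its first positive eigenvalue are
\[
\sr=\frac{k-1}{\alpha^2}\quad\mbox{and}\quad\lambda_1=\frac k{\alpha^2}\,,
\]
so that~\eqref{FS} means $\lambda_1\ge N$. Following~\cite{DEL1,DGZ}, we endow $X$ with the cone metric $\mathsf g=|x|^{\beta-\gamma}\,dx^2=ds^2+s^2\,g_\Sigma$. Then $dV=(\alpha\,s)^{n-d}\,d\mathrm{vol}_{\mathsf g}=(\alpha\,s)^N\,ds\,d\omega$, and~\eqref{flow} becomes
\[
v_t=L\,v^m\,,\qquad L:=\partial_s^2+\frac Ns\,\partial_s+\frac1{s^2}\,\Delta_\Sigma\,.
\]
From now on, gradients, Hessians and norms on $X$ refer to $\mathsf g$, while divergences and Lebesgue spaces on $X$ refer to $dV$. If $\nabla^\perp$ denotes the angular part of the gradient, then
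\[
\sI[v]=\int v\,|\nabla P|^2\,dV\,,\qquad\sA[v]=\frac1{\alpha^2}\int v^m\,\frac{|\nabla^\perp P|^2}{s^2}\,dV\,.
\]
The weighted Bochner formula reads
\[
\Gamma_2(P):=\tfrac12\,L\,|\nabla P|^2-\nabla P\cdot\nabla LP=\|\nabla^2P\|^2+(n-d)\,\frac{P_s^2}{s^2}+(\sr-N+1)\,\frac{|\nabla^\perp P|^2}{s^2}\,.
\]
Let $\sM:=\nabla^2P-\frac{P_s}s\,\mathsf g$. Since $LP=\tr\sM+n\,P_s/s$, we obtain
\begin{equation}\label{K}
\sK[P]:=\Gamma_2(P)-\frac1n\,(LP)^2=\|\sM\|^2-\frac1n\,(\tr\sM)^2+(\sr-N+1)\,\frac{|\nabla^\perp P|^2}{s^2}\,.
\end{equation}
Given a unit vector $\nu$, let $\sM^\top$ and $\sM_\nu^\top$ be the restrictions to $\nu^\perp$ of $\sM$ and of $\sM(\nu,\cdot)$. From $(a+b)^2/n\le a^2+b^2/N$, applied with $a=\sM(\nu,\nu)$ and $b=\tr\sM^\top$, we deduce that
\begin{equation}\label{Block}
\sK[P]\ge\|\sM^\top\|^2-\frac1N\,(\tr\sM^\top)^2+2\,|\sM_\nu^\top|^2+(\sr-N+1)\,\frac{|\nabla^\perp P|^2}{s^2}\,.
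\end{equation}
The goal of this section is the following estimate.

\begin{proposition}\label{Prop:K}
Assume that $\mathcal C\ge0$. Let $u\in C^\infty(X)$ be bounded from above and below by positive constants, and assume that its pressure $P$ is such that $\|\nabla^2P\|$ and $|\nabla P|/s$ are in $\mathrm L^2$. Then
\[
2\int u^m\,\sK[P]\,dV\ge\mathcal C\,\sA[u]\,.
\]
\end{proposition}

\subsection{Integration on spheres}

In this subsection $\nabla$, $\dv$ and $\Delta$ act on $\Sigma$, and $\Gamma_2^\Sigma(f):=\|\nabla^2f\|^2+\sr\,|\nabla f|^2$. With $\nu=\partial_s$, inequality~\eqref{Block} gives
\[
s^4\,\sK[P]\ge\mathsf k[P]:=\Gamma_2^\Sigma(P)-\frac1N\,(\Delta P)^2-(N-1)\,|\nabla P|^2\,.
\]
After an integration in $s$, the next lemma proves Proposition~\ref{Prop:K} in the first and third cases of~\eqref{C}. For $m<1$ it goes back to~\cite{DEL1,DELM}.

\begin{lemma}\label{Lem:Sphere}
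Let $u\in C^\infty(\Sigma)$ be positive, with pressure $P$. Then
\[
\int_\Sigma u^m\,\mathsf k[P]\ge\frac{N-1}N\,(\vartheta\,\lambda_1-N)\int_\Sigma u^m\,|\nabla P|^2
\]
holds with $\vartheta=1$ if $m\le4/3$, and with $\vartheta=4/9$ if $k=1$ and $m>4/3$.
\end{lemma}

\begin{proof}
Let $\phi$ be a function of $u$ such that $\nabla\phi=u^{m/2}\,\nabla P$. Then $\nabla^2\phi=u^{m/2}\,\nabla^2P+\frac12\,u^{1-m/2}\,\nabla P\otimes\nabla P$. Using $\nabla u=\frac1m\,u^{2-m}\,\nabla P$, we find that
\[
(\Delta\phi)^2+2\,\Gamma_2^\Sigma(\phi)=u^m\,\big((\Delta P)^2+2\,\Gamma_2^\Sigma(P)\big)+\dv\big(u\,|\nabla P|^2\,\nabla P\big)+\Big(\frac34-\frac1m\Big)\,u^{2-m}\,|\nabla P|^4\,.
\]
We also have $\int_\Sigma\Gamma_2^\Sigma(\phi)=\int_\Sigma(\Delta\phi)^2\ge\lambda_1\int_\Sigma|\nabla\phi|^2$. If $m\le4/3$, this shows that
\[
\int_\Sigma u^m\,\big((\Delta P)^2+2\,\Gamma_2^\Sigma(P)\big)\ge3\,\lambda_1\int_\Sigma u^m\,|\nabla P|^2\,.
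\]
On the other hand, $k\,\|\nabla^2P\|^2\ge(\Delta P)^2$ gives
\[
\int_\Sigma u^m\,\big(k\,\Gamma_2^\Sigma(P)-(\Delta P)^2\big)\ge(k-1)\,\lambda_1\int_\Sigma u^m\,|\nabla P|^2\,.
\]
The sum of these two inequalities with the coefficients $\frac{N-k}{N\,(k+2)}$ and $\frac{N+2}{N\,(k+2)}$ is the claim with $\vartheta=1$.

Now let $k=1$ and $m>1$. We have to prove that $\int z\,(P'')^2\ge\frac49\,\lambda_1\int z\,(P')^2$ for $z=u^m$. This weight is a convex increasing function of $P$, hence a positive superposition of the constant $1$ and of the functions $(P-c)_+$ with $c\ge\min P$. For $z=1$ we use Wirtinger's inequality. The function $z=(P-c)_+$ vanishes somewhere, so the Dirichlet Poincar\'e inequality applied to $z^{3/2}$ gives $\lambda_1\int z^3\le9\int z\,(P')^2$. We conclude with
\[
\Big(\int z\,(P')^2\Big)^2=\frac14\,\Big(\int z^2\,P''\Big)^2\le\frac14\int z^3\int z\,(P'')^2\,.\qedhere
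\]
\end{proof}

This method cannot reach all values of $m$. Assume that $k\ge2$ and $\lambda_1=N$, and let $H_0$ and $M_0$ be the trace free parts of $\nabla^2P$ and $u^{1-m}\,\nabla P\otimes\nabla P$. If no term is dropped, the above computation gives
\[
\int_\Sigma u^m\,\mathsf k[P]=\frac k{N\,(k-1)}\int_\Sigma u^m\Big[(N-1)\,\|H_0\|^2+\frac{N-k}{k+2}\,\Big(3\,H_0:M_0+\frac1m\,\|M_0\|^2\Big)\Big]\,.
\]
For $P=1+\eps\,\omega_1+c\,\eps^2\,\omega_1^2$, the tensor $H_0$ is, at leading order as $\eps\to0$, a multiple of $M_0$ that we can prescribe by the choice of $c$. Hence the integral takes negative values as soon as $m>\frac{4\,(d+1)\,(n-2)}{9\,(n-d)}$.

\subsection{An inequality for closed hypersurfaces of the cylinder}

Assume that $k\ge2$. Condition~\eqref{FS} now reads
\[
\sr\ge\sr_0:=(k-1)\,\frac Nk\,.
\]
With $h:=\log s$, the manifold $(X,s^{-2}\,\mathsf g)$ is the Riemannian product $\R\times\Sigma$. Let $S$ be a smooth compact hypersurface of this cylinder, without boundary, with unit normal $\nu$. Let $A=\bar\nabla\nu$ be its shape operator and $H=\tr A$. We set
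\[
c:=\partial_h\cdot\nu\,,\qquad T:=\partial_h-c\,\nu\,,\qquad\theta:=|T|\,,
\]
so that $c^2+\theta^2=1$. In this subsection $\nabla$ and $\dv$ act on $S$, and $T=\nabla h$.

\begin{lemma}\label{Lem:Hyp}
Assume that $N\ge k\ge2$, $\sr\ge\sr_0$ and $\kappa\ge N+2$. For any smooth positive function $a$ on $S$,
\[
\int_Sa\,e^{\kappa h}\,\sJ\ge0\,,\quad\mbox{where}\quad\sJ:=\|A\|^2-\frac1N\,H^2+2\,|\nabla\log a|^2+(\sr_0-N+1)\,\theta^2\,.
\]
\end{lemma}

\begin{proof}
1) \emph{Two divergences.} Since $\partial_h$ is parallel, we have $\nabla T=-\,c\,A$ and $\nabla c=A\,T$. Let $B:=H\,\mathrm{Id}-A$. By the Codazzi equation,
\[
(\dv B)\cdot T=-\,\overline{\mathrm{Ric}}(\nu,T)=c\,\overline{\mathrm{Ric}}(\nu,\nu)=c\,\sr\,\theta^2\,.
\]
Let $\rho:=a\,e^{\kappa h}$ and $\zeta:=\nabla\log a$, so that $\nabla\rho=\rho\,(\zeta+\kappa\,T)$. Then
\begin{align*}
D_1&:=\rho^{-1}\dv(\rho\,c\,B\,T)=c^2\,\sr\,\theta^2-c^2\,\big(H^2-\|A\|^2\big)+A\,T\cdot B\,T+c\,(\zeta+\kappa\,T)\cdot B\,T\,,\\
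D_2&:=\rho^{-1}\dv(\rho\,\theta^2\,T)=-\,c\,\theta^2\,H-2\,c\,A\,T\cdot T+\theta^2\,\zeta\cdot T+\kappa\,\theta^4\,.
\end{align*}
Set $j:=k-1\ge1$ and $b:=1-k/N\in[0,1)$. It is enough to prove the pointwise inequality
\[
W:=\sJ+\frac bj\,D_1+\frac{b\,\kappa}{k+2}\,D_2\ge0\,.
\]

2) \emph{An adapted frame.} At a given point, choose an orthonormal frame such that $T=\theta\,e_1$. Write $\zeta=(\zeta_1,\zeta')$ and
\[
A=\begin{pmatrix}y_1&z^{\,t}\\ z&y\,\mathrm{Id}+A_0\end{pmatrix}\quad\mbox{with}\quad\tr A_0=0\,.
\]
We have $H=y_1+j\,y$, $A\,T=\theta\,(y_1,z)$, $B\,T=\theta\,(j\,y,-z)$ and
\begin{align*}
\|A\|^2&=y_1^2+j\,y^2+2\,|z|^2+\|A_0\|^2\,,\\
H^2-\|A\|^2&=2\,j\,y_1\,y+j\,(j-1)\,y^2-2\,|z|^2-\|A_0\|^2\,.
\end{align*}
The terms of $W$ which involve $A_0$, $z$ or $\zeta'$ add up to
\[
\Big(1+\frac bj\,c^2\Big)\|A_0\|^2+\Big(2+\frac bj\,(2\,c^2-\theta^2)\Big)|z|^2-\frac bj\,c\,\theta\,z\cdot\zeta'+2\,|\zeta'|^2\ge|z|^2-|z|\,|\zeta'|+2\,|\zeta'|^2\ge0\,.
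\]

3) \emph{The other terms.} Let $\delta:=y_1-y$. The terms which are quadratic in $(y_1,y)$ are
\begin{multline*}
y_1^2+j\,y^2-\frac1N\,(y_1+j\,y)^2-b\,(1-\theta^2)\,\big(2\,y_1\,y+(j-1)\,y^2\big)+b\,\theta^2\,y_1\,y\\
=\Big(1-\frac1N\Big)\,\delta^2+b\,\theta^2\,\big(3\,\delta\,y+(k+1)\,y^2\big)\,.
\end{multline*}
The terms which involve $\zeta_1$ are
\[
2\,\zeta_1^2+b\,c\,\theta\,y\,\zeta_1+\frac{b\,\kappa}{k+2}\,\theta^3\,\zeta_1\,.
\]
The remaining terms which are linear in $(y_1,y)$ are
\[
b\,\kappa\,c\,\theta^2\,y-\frac{b\,\kappa}{k+2}\,c\,\theta^2\,(3\,y_1+j\,y)=-\,\frac{3\,b\,\kappa}{k+2}\,c\,\theta^2\,\delta\,.
\]
Finally, $\sr_0-N+1=-\,b\,N/k$ and $\sr/j\ge N/k$, so the terms of order zero satisfy
\[
(\sr_0-N+1)\,\theta^2+\frac bj\,\sr\,c^2\,\theta^2+\frac{b\,\kappa^2}{k+2}\,\theta^4\ge b\,\theta^4\Big(\frac{\kappa^2}{k+2}-\frac Nk\Big)\ge b\,(k+1)\,\frac{\kappa^2\,\theta^4}{(k+2)^2}\,.
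\]
In the last step we used $\frac Nk\le\frac{(N+2)^2}{(k+2)^2}\le\frac{\kappa^2}{(k+2)^2}$, which holds because $r\mapsto r/(r+2)^2$ decreases on $[2,\infty)$.

4) \emph{Conclusion.} Let $Y:=\theta\,y$ and $Z:=\kappa\,\theta^2/(k+2)$. The quantities $\xi:=\theta\,Y-c\,Z$ and $\eta:=c\,Y+\theta\,Z$ satisfy $\xi^2+\eta^2=Y^2+Z^2$. Steps 2) and 3) show that
\[
W\ge\Big(1-\frac1N\Big)\,\delta^2+2\,\zeta_1^2+b\,\Big(3\,\delta\,\xi+\zeta_1\,\eta+(k+1)\,(\xi^2+\eta^2)\Big)\,.
\]
Since $1-1/N\ge b$ and $k+1\ge3$, we obtain
\[
W\ge b\,\big(\delta^2+3\,\delta\,\xi+3\,\xi^2\big)+b\,\big(2\,\zeta_1^2+\zeta_1\,\eta+3\,\eta^2\big)\ge0\,.\qedhere
\]
\end{proof}

\subsection{Integration on level sets}

\begin{proof}[End of the proof of Proposition~\ref{Prop:K}]
It remains to consider $d\ge3$ and $m>4/3$. Here $P$ is bounded from above and below by positive constants, and $u^m$ is a constant multiple of $P^q$ with $q:=m/(m-1)>1$. Since $\mathcal C=2\,\alpha^2\,(\sr-\sr_0)$, we have to show that
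\[
\int P^q\,\sK_0\,dV\ge0\,,\quad\mbox{where}\quad\sK_0:=\sK[P]-(\sr-\sr_0)\,\frac{|\nabla^\perp P|^2}{s^2}\in\mathrm L^1\,.
\]
At a critical point of $P/s^2$ we have $\nabla^\perp P=0$, so that $\sK_0\ge0$ by~\eqref{K}.

By Sard's theorem, almost every $\lambda>0$ is a regular value of $P/s^2$. The level set $S_\lambda:=\{P=\lambda\,s^2\}$ is then a smooth hypersurface without boundary, and the bounds on $P$ make it compact in $X$. Let $Q:=P-\lambda\,s^2$. The key observation is that $\sM$ and $\nabla^\perp P$ do not change when $P$ is replaced by $Q$.

On $S_\lambda$, let $a:=|\nabla Q|>0$ and $\nu:=\nabla Q/a$, so that $Q_s=a\,c$. The shape operators of $S_\lambda$ in the cylinder and in the cone are related by $A=s\,A_{\rm cone}-c\,\mathrm{Id}$. The restriction of $\nabla^2Q$ to $\nu^\perp$ is $a\,A_{\rm cone}$, and $\nabla^2Q(\nu,e)=\partial_ea$ for any tangent vector $e$. Therefore
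\[
\sM^\top=\frac as\,A\,,\qquad|\sM_\nu^\top|=\frac as\,|\zeta|\,,\qquad|\nabla^\perp P|=a\,\theta\,,
\]
where $A$, $\zeta=\nabla\log a$ and $\theta$ are computed in the cylinder. Inequality~\eqref{Block} becomes $\sK_0\ge a^2\,s^{-2}\,\sJ$.

On $S_\lambda$ we have $|\nabla(P/s^2)|=a/s^2$ and $P^q=\lambda^q\,s^{2q}$, and the area element of the cone is $s^k$ times that of the cylinder. With surface integrals taken in the cylinder, the coarea formula gives
\[
\alpha^{d-n}\int P^q\,\sK_0\,dV\ge\int_0^\infty\lambda^q\int_{S_\lambda}\sK_0\,\frac{s^2}a\,s^{2q+n-d+k}\;d\lambda\ge\int_0^\infty\lambda^q\int_{S_\lambda}a\,e^{(N+2q)\,h}\,\sJ\;d\lambda\,.
\]
Lemma~\ref{Lem:Hyp} applies with $\kappa=N+2\,q\ge N+2$, so the right-hand side is nonnegative.
\end{proof}

\section{Monotonicity along the weighted flow}\label{Sec:Flow}

\subsection{Solutions}\label{Sec:Solutions}

For $R\ge1$, let $\chi_R$ be a smooth function of $s$ with values in $[0,1]$, equal to $1$ on $[1/R,R]$ and supported in $[1/(2R),2R]$, such that $s\,|\nabla\chi_R|+s^2\,|L\chi_R|$ is bounded uniformly in $R$. As $n>2$, truncation and multiplication by $\chi_R$ show that $C_c^\infty(X)$ is dense in $\mathrm H^1:=\{f\in\mathrm L^2:\nabla f\in\mathrm L^2\}$.

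Let $0\le v_0\in\mathrm L^1\cap\mathrm L^\infty$. A \emph{weak solution} is a nonnegative distributional solution $v\in\mathrm L^\infty(\R^+;\mathrm L^1\cap\mathrm L^\infty)$ on $\R^+\times X$, weakly continuous in time, such that $v(0)=v_0$ and $v^m\in\mathrm L^2(0,t;\mathrm H^1)$ for all $t>0$. We use the following standard facts (see~\cite[Chapters~5 and~9]{V}, and~\cite{GMP,BDMN} for weighted equations).

Weak solutions are unique, as one sees by testing the difference of two equations with $\int_t^{t_0}(v^m-\tilde v^m)$. They exist and satisfy the comparison principle; both facts also follow from the approximation in Section~\ref{Sec:Limit}. They conserve the mass, because $\int v^m\,|L\chi_R|\,dV\to0$ by H\"older's inequality. Hence they define an order preserving contraction semigroup for the $\mathrm L^1$ norm. The \emph{solution} with an initial datum $0\le v_0\in\mathrm L^1$ is given by the continuous extension of this semigroup.

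\subsection{The origin}

The following estimate of Rellich type replaces the smoothness assumption of~\cite{DEL2}.

\begin{lemma}\label{Lem:Rellich}
Assume that $\alpha\le\aFS$. There is a constant $C=C(\alpha,n,d)$ such that, for any bounded function $U\in C^\infty(X)$ with $\nabla U$ and $LU$ in $\mathrm L^2$,
\[
\int\Big(\frac{|\nabla U|^2}{s^2}+\|\nabla^2U\|^2\Big)\,dV\le C\int(LU)^2\,dV\,,\qquad\int|\nabla U|^4\,dV\le C\,\|U\|_\infty^2\int(LU)^2\,dV\,.
\]
\end{lemma}

\begin{proof}
Let $\varphi(s)$ and $f(s)$ be the coefficients of $U$ and $LU$ along an eigenfunction of $-\Delta_\Sigma$. Write the eigenvalue as $\eta\,(\eta+N-1)$ with $\eta\ge0$. Since $\lambda_1\ge N$, either $\eta=0$ or $\eta\ge1$. Let $\|\cdot\|$ be the norm of $\mathrm L^2(s^N\,ds)$.

The function $z:=\varphi'-\eta\,\varphi/s$ solves $(s^{N+\eta}\,z)'=s^{N+\eta}\,f$. It is square integrable near $0$, while $s^{-N-\eta}$ is not. Hence
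\[
\frac{z(s)}s=\int_0^1r^{N+\eta}\,f(r\,s)\,dr\quad\mbox{and}\quad\Big\|\frac zs\Big\|\le\frac{\|f\|}{\eta+n/2}
\]
by Minkowski's inequality. If $\eta\ge1$, then $s^{-\eta}\,\varphi\to0$ at infinity, so that
\[
\frac{\varphi(s)}{s^2}=-\int_1^\infty r^{1-\eta}\,\frac{z(r\,s)}{r\,s}\,dr\quad\mbox{and}\quad\Big\|\frac\varphi{s^2}\Big\|\le\frac{\|z/s\|}{\eta+n/2-2}\,.
\]
As $n>2$, we get $\|\varphi'/s\|+\eta\,\|\varphi/s^2\|\le C\,\|f\|$ with $C$ independent of $\eta$. Summing over the eigenfunctions gives the bound on $|\nabla U|/s$.

The bound on $\nabla^2U$ follows by summing the scale invariant interior $\mathrm H^2$ estimates on the annuli $\{2^i<s<2^{i+1}\}$, $i\in\mathbb Z$. Finally, an integration by parts gives
\[
\int\chi_R^4\,|\nabla U|^4\,dV\le C\,\|U\|_\infty\int\chi_R^2\,|\nabla U|^2\,\Big(\|\nabla^2U\|+\frac{|\nabla U|}s\Big)\,dV\,,
\]
and we conclude with the Cauchy-Schwarz inequality.
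\end{proof}

\subsection{Solutions which are bounded away from zero}\label{Sec:Positive}

Let $\eps>0$ and $u_0=\eps+\phi$, where $0\le\phi\in C_c^\infty(X)$ and $\phi\not\equiv0$. On a large annulus $\{1/R<s<R\}$, the Neumann problem for $u_t=Lu^m$ has a smooth solution with $\eps\le u\le\|u_0\|_\infty$, and $\int(u-\eps)\,dV$ is constant. Testing the equation with $u^m-\eps^m$ and with $(u^m)_t$ gives
\[
\int_0^\infty\!\!\int|\nabla u^m|^2\,dV\,dt\le C_0:=\|u_0\|_\infty^m\,\|\phi\|_1\,,\qquad\frac d{dt}\int|\nabla u^m|^2\,dV=-\,2\,m\int u^{m-1}\,u_t^2\,dV\,.
\]
By interior parabolic estimates~\cite{LSU}, a subsequence converges as $R\to\infty$ to a solution $u\in C^\infty([0,\infty)\times X)$ with the same pointwise bounds. It satisfies
\begin{equation}\label{Energy}
\|u(t)-\eps\|_1\le\|\phi\|_1\,,\qquad\int_0^\infty\|\nabla u^m\|_2^2\,dt\le C_0\,,\qquad t\,\|\nabla u^m(t)\|_2^2\le C_0\,,
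\end{equation}
as well as $\nabla u^m\in\mathrm L^\infty(\R^+;\mathrm L^2)$ and $Lu^m\in\mathrm L^2(\R^+;\mathrm L^2)$.

We renormalize the functionals by setting
\[
\sE_\eps:=\int(u^m-\eps^m)\,dV>0\,,\qquad\Theta_\eps:=\int s^2\,(u-\eps)\,dV\,,
\]
and $\sS_\eps:=\sE_\eps/(1-m)$ if $m\neq1$, $\sS_\eps:=-\int(u\log u-\eps\log\eps)\,dV$ if $m=1$. We define $\sF_\eps$ from $\sE_\eps$ and $\sS_\eps$ as in~\eqref{SF}, and put $\sG_\eps:=\sF_\eps\,\sI[u]/\sE_\eps$ and $\sR_\eps:=\sF_\eps\,\sA[u]/\sE_\eps$.

\begin{lemma}\label{Lem:Positive}
For any $\alpha>0$, we have $\sS_\eps'=\sI$, $\sE_\eps'=(1-m)\,\sI$ and $\Theta_\eps'=2\,n\,\sE_\eps$. If $\mathcal C\ge0$, then $\sI$ is nonincreasing, $\sF_\eps$ is concave, and
\[
\sG_\eps(t)+\mathcal C\int_0^t\sR_\eps\le\sG_\eps(0)\quad\forall\,t\ge0\,.
\]
\end{lemma}

\begin{proof}
For $\Phi\in C^\infty(0,\infty)$, let $\Psi(r):=\int_\eps^r m\,z^{m-1}\,\Phi'(z)\,dz$. Then
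\[
\frac d{dt}\int\chi_R\,\big(\Phi(u)-\Phi(\eps)\big)\,dV=-\int\chi_R\,\Phi''(u)\,\nabla u\cdot\nabla u^m\,dV+\int\Psi(u)\,L\chi_R\,dV\,.
\]
The last term vanishes as $R\to\infty$, because $|\Psi(u)|\le C\,(u-\eps)$ is bounded in $\mathrm L^1\cap\mathrm L^\infty$ and $n>2$. This gives the first two identities. For the third one we test the equation with $\chi_R\,s^2$, and notice that $L(\chi_R\,s^2)$ is bounded and converges pointwise to $2\,n$.

Assume that $\mathcal C\ge0$. The pressure solves $P_t=m\,u^{m-1}\,LP+|\nabla P|^2$. Using $\nabla(m\,u^{m-1})=(m-1)\,\nabla P$, a direct computation gives
\[
\partial_t\big(u\,|\nabla P|^2\big)=-\,2\,u^m\,\big(\Gamma_2(P)+(m-1)\,(LP)^2\big)+\dv J\,,
\]
where
\[
J:=|\nabla P|^2\,\nabla u^m+u^m\,\nabla|\nabla P|^2+2\,(m-1)\,u^m\,LP\,\nabla P\,.
\]
Now $P$ is a smooth function of $u^m$, which takes values in a compact subset of $(0,\infty)$. Lemma~\ref{Lem:Rellich}, applied to $U=u^m(t)$ for almost every $t$, shows that
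\[
\|\nabla^2P\|^2+|\nabla P|^2/s^2+|\nabla P|^4\in\mathrm L^1(\R^+\times X)\,.
\]
Up to a constant, this function dominates $|J|/s$, $|\Gamma_2(P)|$ and $(LP)^2$. We can therefore multiply by $\chi_R$, integrate, and let $R\to\infty$. No boundary term remains, $\sI$ is absolutely continuous, and
\[
\sI'=-\,2\int u^m\,\sK[P]\,dV-2\,(m-m_1)\int u^m\,(LP)^2\,dV\quad\mbox{for a.e. }t\,.
\]
Since $u^m-\eps^m$ and $|\nabla P|/s$ are in $\mathrm L^2$, the same cut-off gives $\sI=-\int(u^m-\eps^m)\,LP\,dV$. Hence $\sI^2\le\sE_\eps\int u^m\,(LP)^2\,dV$. Together with Proposition~\ref{Prop:K}, this proves that
\[
\sI'+2\,(m-m_1)\,\frac{\sI^2}{\sE_\eps}\le-\,\mathcal C\,\sA\,.
\]
The conclusion follows from $\sF_\eps'=\frac\mu n\,\sG_\eps$ and $\sG_\eps'=\frac{\sF_\eps}{\sE_\eps}\,\big(\sI'+2\,(m-m_1)\,\sI^2/\sE_\eps\big)$.
\end{proof}

\subsection{Passing to the limit}\label{Sec:Limit}

\subsubsection{Compactness and semicontinuity}\label{Sec:Compact}
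Consider solutions $u_j$ as in Section~\ref{Sec:Positive}, with uniformly bounded data $\eps_j+\phi_j$ such that $\eps_j\to0$ and $\phi_j\to v_0$ in $\mathrm L^1$. For $\psi\in C_c^\infty(X)$, the functions $t\mapsto\int u_j\,\psi\,dV$ are uniformly Lipschitz. By~\eqref{Energy}, the sequence $u_j(t)$ is relatively compact in $\mathrm L^1_{\rm loc}(X)$ for each $t$, and any limit is a weak solution. By uniqueness, $u_j(t)\to v(t)$ in $\mathrm L^1_{\rm loc}(X)$ for every $t\ge0$, where $v$ is the solution with initial datum $v_0$.

In terms of $w=v^{m-1/2}$, we have
\[
\sI=(p+1)^2\int|\nabla w|^2\,dV\,,\qquad\sA=\frac{(p+1)^2}{\alpha^2}\int v^{m-1}\,\frac{|\nabla^\perp w|^2}{s^2}\,dV\,.
\]
Both are lower semicontinuous along sequences which converge in $\mathrm L^1_{\rm loc}(X)$ with $\sI$ bounded. For $\sA$, this follows from the weak convergence of the gradients, after replacing the weight $v^{m-1}/s^2$ by its minimum with a large constant.

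\subsubsection{Simple data}
Let us say that $v_0$ is \emph{simple} if it is admissible, bounded and compactly supported in $X$. Take nonnegative mollifications $w_j$ of $v_0^{m-1/2}$ and the initial data $u_j(0)=(w_j+\eps_j^{m-1/2})^{2p}$. Then $\sI[u_j(0)]\to\sI[v_0]$.

For $\Phi(r)=r^m$ and for $\Phi(r)=r\log r$, we have $|\Phi(u_j)-\Phi(\eps_j)|\le C\,(u_j-\eps_j)^{m_1}$ uniformly in $j$. By H\"older's inequality,
\begin{equation}\label{Tail}
\int_{s>R}(u_j-\eps_j)^{m_1}\,dV\le\Theta_{\eps_j}^{m_1}\,\Big(\int_{s>R}s^{2-2n}\,dV\Big)^{1/n}=C\,\Theta_{\eps_j}^{m_1}\,R^{\frac2n-1}\,.
\end{equation}
With $R=1$, we get $\Theta_{\eps_j}'\le C\,(1+\Theta_{\eps_j})$, so that $\Theta_{\eps_j}(t)$ is bounded uniformly in $j$ for each $t$. Then~\eqref{Tail} controls the tails. Hence $\sE_{\eps_j}(t)$, $\sS_{\eps_j}(t)$ and $\sF_{\eps_j}(t)$ converge to $\sE[v(t)]$, $\sS[v(t)]$ and $\sF[v(t)]$ for every $t\ge0$.

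Lemma~\ref{Lem:Positive} and Fatou's lemma give, for any $\alpha>0$,
\begin{equation}\label{Production}
\sS[v(t_2)]-\sS[v(t_1)]\ge\int_{t_1}^{t_2}\sI[v(t)]\,dt\quad\mbox{if}\quad0\le t_1\le t_2\,.
\end{equation}
If $\mathcal C\ge0$, they also show that $\sF[v(t)]$ is concave and that
\begin{equation}\label{FromZero}
\begin{gathered}
\sI[v(t)]\le\sI[v_0]\,,\qquad0\le\sS[v(t)]-\sS[v_0]\le t\,\sI[v_0]\,,\\
\sG[v(t)]+\mathcal C\int_0^t\sR[v]\le\sG[v_0]\,.
\end{gathered}
\end{equation}

\subsubsection{Admissible data}\label{Sec:Admissible}
Let $v_0$ be admissible and $w=v_0^{m-1/2}$. The function $\tilde w_j:=\min\{(w-1/j)_+,\,j\}$ is bounded and belongs to $\mathrm H^1$. If $R_j$ increases fast enough, then $w_j:=\chi_{R_j}\,\tilde w_j$ increases to $w$ and $\nabla w_j\to\nabla w$ in $\mathrm L^2$. For large $j$, the functions $v_{0,j}:=w_j^{2p}$ are simple. Their mass and their values of $\sE$, $\sS$, $\sI$ and $\sG$ converge to those of $v_0$. If $m=1$, we use here the bound
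\begin{equation}\label{Dom}
f\,|\log f|\le g\,(1+|\log g|)\quad\mbox{if}\quad0\le f\le g\,.
\end{equation}

Assume that $\mathcal C\ge0$. The solutions $v_j$ with data $v_{0,j}$ increase to $v$. Thus $\sE[v_j(t)]\to\sE[v(t)]$, and the limit is finite by~\eqref{FromZero} or by the conservation of mass. If $m=1$, then $\int v_j\,(\log v_j)_+\,dV$ is nonincreasing in time by Jensen's inequality. With~\eqref{FromZero} and Fatou's lemma, this gives $v(t)\log v(t)\in\mathrm L^1$, and then $\sS[v_j(t)]\to\sS[v(t)]$ by~\eqref{Dom}.

Using the semicontinuity of Section~\ref{Sec:Compact}, we conclude that $v(t)$ is admissible, that $\sF[v(t)]$ is concave, and that~\eqref{FromZero} holds. Restarting the flow at time $t_1$ proves~\eqref{Mono}.

\section{Large time asymptotics and optimality}\label{Sec:Opt}

In this section we write $\Theta[v]:=\int s^2\,v\,dV$. The Barenblatt profiles have finite $\sE$, $\sS$ and $\Theta$, because $2/(1-m)\ge2\,n>n+2$ if $m<1$.

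\subsection{The large time limit}

\begin{lemma}\label{Lem:Limit}
For any $\alpha>0$ and any simple initial datum, there are times $t_i\to\infty$ such that $\sG[v(t_i)]\to\sG_\star$.
\end{lemma}

\begin{proof}
Let $\ell(t):=(\ell_0^\mu+\mu\,t)^{1/\mu}$. For any Barenblatt profile $\mathcal B$, the function $\ell^{-n}\,\mathcal B(s/\ell)$ is a weak solution. We choose $\ell_0$ and $\mathcal B$ so that it lies above $v_0$ at $t=0$. With $\tau:=\log\ell$, the rescaled solution $\hat v(\tau,s,\omega):=\ell^n\,v(t,\ell\,s,\omega)$ satisfies $\hat v\le\mathcal B$ by comparison. Hence $\sE[\hat v]$, $\sS[\hat v]$ and $\Theta[\hat v]$ are bounded.

Testing the equation with $\chi_R\,s^2$ gives $\Theta[v]'=2\,n\,\sE[v]$. Together with~\eqref{Production} and $d\tau=\ell^{-\mu}\,dt$, this yields
\[
\frac d{d\tau}\,\sS[\hat v]\ge\sI[\hat v]-n\,\sE[\hat v]\,,\qquad\frac d{d\tau}\,\Theta[\hat v]=2\,n\,\sE[\hat v]-2\,\Theta[\hat v]
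\]
in the sense of distributions. Let $\hat w:=\hat v^{m-1/2}$. Since $\int s\,\partial_s\hat v^m\,dV=-\,n\,\sE[\hat v]$, we obtain
\[
\frac d{d\tau}\Big(\sS[\hat v]-\tfrac12\,\Theta[\hat v]\Big)\ge\mathsf D:=\sI[\hat v]-2\,n\,\sE[\hat v]+\Theta[\hat v]=\int\big|(p+1)\,\nabla\hat w+\sqrt{\hat v}\,s\,\nabla s\big|^2\,dV\,.
\]
Thus $\mathsf D(\tau_i)\to0$ along some sequence $\tau_i\to\infty$, and $\sI[\hat v(\tau_i)]$ is bounded. Along a subsequence, $\hat v(\tau_i)$ converges almost everywhere to a function $v_\infty=w_\infty^{2p}$ such that $(p+1)\,\nabla w_\infty=-\sqrt{v_\infty}\,s\,\nabla s$. The mass, $\sE$, $\sS$ and $\Theta$ converge by domination.

The function $v_\infty$ is therefore radial, continuous and nonincreasing, and its pressure is $C-s^2/2$ on $\{v_\infty>0\}$. It is the Barenblatt profile with the mass of $v_0$. Finally $\sI[\hat v(\tau_i)]\to2\,n\,\sE[v_\infty]-\Theta[v_\infty]=\sI[v_\infty]$, and we conclude by the scale invariance of $\sG$.
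\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{Thm:Main}]
By~\eqref{Mono} and Lemma~\ref{Lem:Limit}, we have $\sG\ge\sG_\star$ for simple functions. As $\sG_\star$ depends continuously on the mass, the approximation of Section~\ref{Sec:Admissible} extends this inequality to all admissible functions. We apply it to $v(t_2)$ in~\eqref{Mono} and let $t_2\to\infty$ to obtain~\eqref{Remainder}.
\end{proof}

\subsection{Linearization and the optimal range}

For $m<1$, the instability of the Barenblatt profile when $\alpha>\aFS$ is known from~\cite{FS,BDMN}. The following computation covers all $m\ge m_1$.

\begin{proof}[Proof of Theorem~\ref{Thm:Converse}]
For small $|\eps|$, let $v_\eps$ be the function with pressure
\[
P_\eps=C(\eps)+\eps\,s\,\omega_1-\tfrac12\,s^2\,,
\]
where the positive part is taken if $m>1$ and $C(\eps)$ is chosen so that the mass $M$ is constant. All integrals below are $C^1$ functions of $\eps$. If $m>1$, this is so because $\nabla P_\eps$ does not vanish on the boundary of the support. Dots denote derivatives in $\eps$.

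Let $\mathsf X:=\int v_\eps\,s\,\omega_1\,dV$. We have
\[
\dot\sS=-\int P_\eps\,\dot v_\eps\,dV=\tfrac12\,\dot\Theta-\eps\,\dot{\mathsf X}\,,\qquad n\,\sE=-\int s\,\partial_sv_\eps^m\,dV=\Theta-\eps\,\mathsf X\,.
\]
Since $\dot\sE=(1-m)\,\dot\sS$ and $\mathsf X(0)=0$, it follows that $\mu\,\dot\sS=\mathsf X-\eps\,\dot{\mathsf X}=o(\eps)$. Hence $\sS$, $\sE$ and $\sF$ are constant up to $o(\eps^2)$.

Next, $LP_\eps=-\,n+\eps\,(N-\lambda_1)\,\omega_1/s$ on $\{v_\eps>0\}$, so that
\[
\sI=-\int v_\eps^m\,LP_\eps\,dV=n\,\sE+\eps\,(\lambda_1-N)\int v_\eps^m\,\frac{\omega_1}s\,dV=n\,\sE+(\lambda_1-N)\,\frac Md\,\eps^2+o(\eps^2)\,.
\]
If $\alpha>\aFS$, then $\lambda_1<N$ and $\sG[v_\eps]<\sG_\star$ for small $\eps\neq0$. The approximation of Section~\ref{Sec:Admissible} provides a simple function for which $\sG<\sG_\star$. Taking it as initial datum, Lemma~\ref{Lem:Limit} gives $\sG[v(t_i)]>\sG[v(0)]$ for large $i$.
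\end{proof}

\end{document}
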